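\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Critical multitype branching processes in i.i.d. random environment:
probability of survival under logarithmic moments and under Spitzer's
condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the annealed survival probability of a critical multitype branching
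process in i.i.d. random environment. The mean matrices may have zero entries
and the offspring distributions may have infinite variance. Assuming two
logarithmic moments for the mean matrices and an $x\ln^2x$ condition for the
offspring numbers, we show that a process started by one particle of type $i$
survives $n$ generations with probability equivalent to $\beta_in^{-1/2}$,
$0<\beta_i<\infty$. The exponent $2$ in the offspring condition cannot be
lowered. We also treat heavy-tailed environments. If the logarithms of the
norms of the products of the mean matrices satisfy Spitzer's condition with
parameter $\rho$, then, under similar assumptions, the survival probability
varies regularly with index $\rho-1$. The matrices need not have a common
eigenvector.
\end{abstract}

\section{Introduction and main results}

The study of branching processes in random environment (BPRE's) goes back to
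Smith and Wilkinson \cite{SW}. For a critical process with one type of
particles, survival up to time $n$ is, within a constant factor, as likely as
the event that the associated random walk stays nonnegative for $n$ steps. When
the walk has finite variance this gives the rate $n^{-1/2}$ (Kozlov \cite{Koz},
Geiger and Kersting \cite{GK}). Afanasyev, Geiger, Kersting and Vatutin
\cite{AGKV} extended the result to walks satisfying Spitzer's condition.

With several types the walk is replaced by the logarithm of the norm of a
product of random matrices, and the Wiener--Hopf factorization is lost. Two
ways around this difficulty have been used. Dyakonova \cite{Dy} and Vatutin and
Dyakonova \cite{VD10} assumed that the mean matrices share a Perron
eigenvector. This brings back an ordinary random walk and allows for Spitzer's
condition. Le Page, Peign\'e and Pham \cite{LPP} and Vatutin and Dyakonova
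\cite{VD} dispensed with the common eigenvector by using conditioned limit
theorems for matrix products (see \cite{Pham}). The equivalent
$\beta_in^{-1/2}$ was obtained in \cite{LPP} for fractional linear generating
functions and in \cite{VD} for general ones, and the moment assumptions were
later weakened in \cite{LPP2}. This second approach rests on a Gaussian
approximation. It has been carried out for matrices with uniformly comparable
entries and more than two logarithmic moments, and for offspring distributions
with finite variance.

In the present paper we remove these three restrictions, and we cover Spitzer's
condition without a common eigenvector. The main tool is an asymptotic form of
the Wiener--Hopf factorization for products of nonnegative matrices, which
holds without any moment assumptions.

We need some notation. The number of types is $p\geq1$. The vectors
$\mathbf{e}_1,\dots,\mathbf{e}_p$ form the standard basis of $\mathbb{R}^p$,
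$\one=(1,\dots,1)$, and $(\cdot,\cdot)$ is the scalar product. For a vector or
a matrix, $|\cdot|$ is the sum of the absolute values of its entries.
Inequalities between vectors are componentwise, and $I\{\cdot\}$ is an
indicator.

Let $\f=(f^{(1)},\dots,f^{(p)})$ be a random tuple of probability generating
functions in $p$ variables. The environment is a sequence $\f_0,\f_1,\dots$ of
independent copies of $\f$. Given the environment, particles reproduce
independently, and the offspring of a type $i$ particle of generation $n$ has
generating function $f_n^{(i)}$. The vector $\Z(n)$ counts the particles of
generation $n$ by type, and
\[
P_i(n):=\PP\left(\Z(n)\neq\mathbf{0}\mid\Z(0)=\mathbf{e}_i\right).
\]
Let $\bxi_i=(\xi_{i1},\dots,\xi_{ip})$ have generating function $f^{(i)}$ given
$\f$, and write $\mathbb{E}_{\f}$ for the expectation given $\f$. The means
$m_{ij}:=\mathbb{E}_{\f}[\xi_{ij}]$ are assumed finite. Put $M:=(m_{ij})$, let
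$M_n$ be the mean matrix of $\f_n$, and set
\[
R_{k,n}:=M_kM_{k+1}\cdots M_{n-1},\qquad R_n:=R_{0,n},
\]
the empty product being the identity matrix. Finally, let
\[
v(M):=\min_{j}\sum_{i=1}^pm_{ij},\qquad \kappa(M):=\ln\frac{|M|}{v(M)}.
\]

\textbf{Condition C1}. Almost surely $M$ has no zero column. There is
$r\geq1$ such that, with positive probability, all entries of $R_r$ are
positive.

\textbf{Condition C2}. For every $K$ there is $n$ such that
$\PP(|R_n|>K)>0$.

\textbf{Condition C3}. $\EE[\kappa(M)^2]<\infty$.

\textbf{Condition C4$(q)$}. There is $z_0\geq1$ such that, for all $i,j$ and
with $0/0:=0$,
\[
\EE\left[\frac{\xi_{ij}}{m_{ij}}
\left(\ln^+\frac{|\bxi_i|}{v(M)}\right)^{q};\ |\bxi_i|>z_0\right]<\infty .
\]

Condition C2 excludes, for instance, an ordinary critical Galton--Watson
process. Our first result concerns the case of finite variance.

\begin{theorem}\label{T1}
Assume Conditions C1--C3 and C4$(2)$. If
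\begin{equation}\label{var}
\EE[\ln^2|M|]<\infty\qquad\text{and}\qquad
\pi:=\lim_{n\to\infty}\frac1n\EE[\ln|R_n|]=0,
\end{equation}
then for every $i$ there is $\beta_i\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\sqrt n\,P_i(n)=\beta_i .
\]
\end{theorem}

The second result asks for no moment of $\ln|M|$.

\begin{theorem}\label{T2}
Assume Conditions C1--C3 and Spitzer's condition
\begin{equation}\label{Spitzer}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\PP(\ln|R_k|>0)=\rho\in(0,1).
\end{equation}
Let C4$(q)$ hold for some $q$ having one of the following properties:

(a) $q>1/\max(\rho,1-\rho)$, which is true for every $q>2$;

(b) $n^{-1/\alpha}\bigl|\ln|R_n|\bigr|\to\infty$ in probability for some
$\alpha\in(0,q)$.

\noindent Then there are numbers $\beta_i\in(0,\infty)$ and a slowly varying
function $\Lambda$, depending only on the law of $M$, such that for every $i$
\[
P_i(n)\sim\beta_i\,n^{\rho-1}\Lambda(n),\qquad n\to\infty .
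\]
\end{theorem}

The third result shows that the exponent in C4$(2)$ is the right one.

\begin{theorem}\label{T3}
For every $p\geq1$ there is a process satisfying C1--C3, (\ref{var}) and
C4$(q)$ for all $q<2$, for which $\sqrt n\,P_i(n)\to0$ for every $i$.
\end{theorem}

Theorem \ref{T1} contains Theorem 1 of \cite{VD} (we refer to the arXiv
version). Besides $\pi=0$ and strong irreducibility, that theorem assumes that,
for some $b>1$ and $\delta,\varepsilon>0$,
\begin{gather}
b^{-1}\leq m_{ij}/m_{kl}\leq b\ \text{ for all }i,j,k,l,\qquad
\PP\Bigl(\min_i|\mathbf{e}_iM|\geq e^\delta\Bigr)>0,\label{old1}\\
\EE[|M|^\varepsilon]<\infty,\qquad
\sup_{\x\geq\mathbf{0},\,|\x|=1}\EE[|\x M|^{-1}]<\infty,\qquad
\EE[\eta^{1+\varepsilon}]<\infty,\label{old2}
\end{gather}
where $\eta:=|M|^{-2}\sum_i\mathbb{E}_{\f}[|\bxi_i|(|\bxi_i|-1)]$. The strongest
later version known to us is in \cite[Section 2]{LPP2}. It keeps (\ref{old1})
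and an irreducibility hypothesis, and replaces (\ref{old2}) by
\begin{equation}\label{old3}
\EE\bigl[|\ln\max(|M|,1/v(M))|^{2+\delta}\bigr]<\infty,\qquad
\EE[\eta(1+\ln^+|M|)]<\infty .
\end{equation}
To see that both versions are covered, note that (\ref{old1}) gives C1, C2 and
$\kappa(M)\leq\ln(bp)$, and that each of (\ref{old2}), (\ref{old3}) gives
$\EE[\ln^2|M|]<\infty$. Moreover, by (\ref{old1}),
\[
\mathbb{E}_{\f}\left[\frac{\xi_{ij}}{m_{ij}}\,\frac{|\bxi_i|}{v(M)};\
|\bxi_i|>1\right]\leq2b^2p^3\eta .
\]
Jensen's inequality for the concave function $\ln^2(e+t)$ now shows that
C4$(2)$ follows already from $\EE[(\ln^+\eta)^2]<\infty$. Theorem \ref{T1} also
applies to processes with $\eta=\infty$ a.s., and to age-structured populations
with random Leslie matrices, which violate (\ref{old1}). For the matrix
products alone, Grama and Xiao \cite{GX} have conditioned limit theorems that
allow zero entries, under $2+\delta$ logarithmic moments. We do not use them.

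As far as we know, the earlier multitype results under Spitzer's condition
\cite{Dy,VD10} all need a common eigenvector. Their offspring conditions have a
different form, and we do not claim to cover them in every case. Theorem
\ref{T2} applies, with any $q>\alpha_0$, whenever $\ln|R_n|/c_n$ converges in
law to a two-sided stable distribution and $c_n$ varies regularly with index
$1/\alpha_0$. An example is $M=e^YA$, where $A$ is a random matrix satisfying
C1--C3 and (\ref{var}), and $Y$ is an independent symmetric stable variable of
index $\alpha_0<2$. For $p=1$, by Jensen's inequality again, Theorem \ref{T2}
contains Corollary 1.2 of \cite{AGKV} under either of its two sets of
assumptions.

Several ingredients of the proofs have well-known sources. Splitting at the
minimum of the walk is the method of \cite{Koz,GK,AGKV}, and the use of a
geometric time is classical in fluctuation theory. The operator in Lemma
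\ref{L_unique} is modelled on the first step of Tanaka's decomposition
\cite{Tan}; the record map appearing there is studied for general stationary
sequences in \cite{BR}. For the stationary direction and the martingale
approximation of positive matrix products see \cite{Hen,GX}. Conditions of
$x\ln^2x$ type are familiar for branching random walks \cite{Aid} and for
continuous state branching processes in L\'evy environment \cite{BPS}. The
weight $\xi_{ij}/m_{ij}$ occurs in the Kesten--Stigum theorem of \cite{GLP}.

\section{Auxiliary results}

Conditions C1 and C2 are assumed throughout. The letter $C$ denotes finite
positive constants that may change from line to line. They depend only on the
law of $\f$ and on the fixed exponents and parameters in our conditions. We
extend the environment to an i.i.d. sequence $(\f_n)_{n\in\mathbb{Z}}$, the new
terms being independent of everything defined so far.

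Let $\mathbb{X}$ be the set of row vectors $\x$ with \emph{positive} entries
and $|\x|=1$. Put $D(\x):=-\ln\min_ix_i$ and, for a nonnegative matrix $A$
without zero columns, $\x\cdot A:=\x A/|\x A|\in\mathbb{X}$. Then
\begin{equation}\label{basic}
e^{-D(\x)}|A|\leq|\x A|\leq|A|,\qquad D(\x\cdot A)\leq D(\x)+\kappa(A).
\end{equation}
Hilbert's metric $\dist(\x,\y):=\ln\max_{i,j}(x_iy_j)/(x_jy_i)$ makes
$\mathbb{X}$ a complete space. It satisfies $\x\leq e^{\dist(\x,\y)}\y$ and
$\dist(\x,\y)\leq D(\x)+D(\y)$, and the maps $\x\mapsto\x\cdot A$ do not
increase it. Call a matrix \emph{balanced} if its entries lie in $[1/b_0,b_0]$,
where $b_0>1$ is so large that $R_r$ is balanced with probability
$\delta_0>0$. A balanced matrix maps $\mathbb{X}$ into
$\{D\leq\ln(pb_0^2)\}$. By Birkhoff's theorem \cite{Bir} it contracts the
metric by a factor at most $\tanh(\ln b_0)<1$. Therefore the limits
\[
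\X_k:=\lim_{n\to\infty}\x\cdot R_{-n,k}\in\mathbb{X},\qquad k\in\mathbb{Z},
\]
exist a.s. and do not depend on $\x$. The sequence $(\f_k,\X_k)$ is stationary
and ergodic, $\X_k$ is a function of $(\f_j)_{j<k}$, and
$\X_{k+1}=\X_k\cdot M_k$. Let $\nu$ be the law of $\X_0$ and $D_k:=D(\X_k)$.

Let $N$ be the smallest positive multiple of $r$ for which $R_{-N,-N+r}$ is
balanced. By (\ref{basic}),
\begin{equation}\label{W}
D_0\leq W:=\ln(pb_0^2)+\sum_{j=1}^N\kappa(M_{-j}).
\end{equation}
The event $\{N=n\}$ and the value of $W$ on it are determined by
$\f_{-n},\dots,\f_{-1}$. For $m\geq3$, independence of the blocks gives
$\EE[\kappa(M_{-j})^2;N=mr]\leq\EE[\kappa(M)^2](1-\delta_0)^{m-2}$. With the
Cauchy--Schwarz inequality this shows that
\begin{equation}\label{Wmom}
\EE[N(1+W)^2]<\infty\quad\text{under Condition C3.}
\end{equation}

Define the two-sided walk by $S_0:=0$ and $S_{k+1}-S_k:=\ln|\X_kM_k|$,
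$k\in\mathbb{Z}$. For $n\geq0$ we have $S_n=\ln|\X_0R_n|$, so that
\begin{equation}\label{compare}
S_n\leq\ln|R_n|\leq S_n+D_0 .
\end{equation}
Set
\[
L_n:=\min_{0\leq j\leq n}S_j,\qquad u_n:=\PP(L_n\geq0),\qquad
J_k:=\{S_j>S_k\text{ for }0\leq j<k\}.
\]
Stopping times refer to the $\sigma$-fields $\F_n$ generated by $(\f_j)_{j<n}$
and $\Z(0),\dots,\Z(n)$. We write $\PP_{\x},\EE_{\x}$ when the Markov chain
$(\X_n,S_n)_{n\geq0}$ starts from $(\x,0)$, $\x\in\mathbb{X}$.

In all the lemmas and corollaries below, except Lemma \ref{L_blocks}(a), we also
assume that
\begin{equation}\label{crit}
\ln|R_n|\text{ tends in probability neither to }+\infty\text{ nor to }-\infty .
\end{equation}
No moment condition is used before Lemma \ref{L_positive}.

\begin{lemma}\label{L_blocks}
(a) There are $l\geq1$, $c_0>0$ and an event $G_0$ of probability $p_0>0$,
determined by $M_0,\dots,M_{l-1}$, on which all entries of $R_l$ are at least
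$e^2$ and $|\x R_j|\geq e^{-c_0}$ for all $\x\in\mathbb{X}$, $0\leq j\leq l$.

(b) There is $m\geq1$ such that $\PP(|R_m|\leq e^{-2})>0$.

(c) The time $\chi:=\min\{k\geq1:S_{-k}\leq0\}$ is a.s. finite.
\end{lemma}

We denote by $G_k$ the event $G_0$ shifted to $M_k,\dots,M_{k+l-1}$. For
$k\geq0$ and any starting direction, $\X_0R_{k+l}\geq e^{S_k+2}\one$ on $G_k$.
Hence, on $G_k$,
\begin{equation}\label{good}
S_j\geq S_k-c_0\ \ (k\leq j\leq k+l),\qquad
S_j\geq S_k+2+\ln|R_{k+l,j}|\ \ (j\geq k+l).
\end{equation}

\textbf{Proof}. (a) If $A,A'$ are balanced and $|B|\geq b_0^2e^2$, all entries
of $ABA'$ are at least $e^2$. By C2, some $R_l$ has this form with positive
probability. On this event none of $R_0,\dots,R_l$ has a zero row, so it
remains to take $c_0$ large.

(b) The norm is submultiplicative. Thus, if (b) fails, then $|R_m|>e^{-1}$ a.s.
for all $m\geq0$. Also $|ABA'|\geq e^2|A||A'|$ whenever all entries of $B$ are
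at least $e^2$. So $|R_n|\geq e^{2j-(j+1)}$ if $j$ of the events $G_{kl}$,
$0\leq k\leq n/l-1$, occur. Then $|R_n|\to\infty$ a.s., contrary to
(\ref{crit}).

(c) Suppose that $\PP(\chi=\infty)>0$. By ergodicity the stationary set
$\{t\in\mathbb{Z}:S_j>S_t\text{ for all }j<t\}$ is a.s. unbounded below. The
walk strictly decreases along this set. By ergodicity again, there is
$\delta>0$ such that a.s. infinitely many of its decrements between consecutive
negative points of the set exceed $\delta$. Hence $S_{-n}\to+\infty$ a.s. Since
$S_n$ has the law of $-S_{-n}$, this contradicts (\ref{compare}) and
(\ref{crit}). \hfill$\Box$

\medskip
For $a\geq0$ introduce the renewal functions
\begin{gather*}
V_{\x}(a):=\sum_{k\geq0}\PP_{\x}(J_k,\,S_k\geq-a),\qquad
V(a):=\sup_{\x\in\mathbb{X}}V_{\x}(a),\\
H(a):=\sup_{\x\in\mathbb{X}}\sum_{k\geq0}\PP_{\x}(L_k\geq0,\,S_k\leq a).
\end{gather*}
Clearly $V(0)=1$. The Markov property at the first passage below $-a$ gives
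$V(a+a')\leq V(a)+V(a')$.

\begin{lemma}\label{L_renewal}
Let $n\geq0$, let $A$ be an event determined by $\f_{-n},\dots,\f_{-1}$, and
let $A_k$ be its shift to $\f_{k-n},\dots,\f_{k-1}$. For all
$\x\in\mathbb{X}$, $b\in\mathbb{R}$ and $a\geq0$,
\begin{align}
\sum_{k\geq0}\PP_{\x}(J_k,\,S_k\in[b,b+1])&\leq C,\label{ren1}\\
\sum_{k\geq n}\PP_{\x}(A_k,\,L_k\geq0,\,S_k\in[b,b+1])&\leq C\,\PP(A),
\label{ren2}\\
\sum_{k\geq0}\PP_{\x}(L_k\geq-a,\,S_k\in[b,b+1])&\leq C(1+a).\label{ren3}
\end{align}
In particular, $V(a)+H(a)\leq C(1+a)$.
\end{lemma}

\textbf{Proof}. Take $m$ from Lemma \ref{L_blocks}(b). Two of the events
\[
J_k\cap\{S_k\in[b,b+1]\}\cap\{|R_{k,k+m}|\leq e^{-2}\}
\]
with indices $k$ and $k'\geq k+m$ are disjoint, since together they would give
$S_{k'}\leq S_{k+m}\leq b-1$. Their probabilities thus add up to at most $m$,
and (\ref{ren1}) follows by independence.

The $k$th term in (\ref{ren2}) equals $\PP(A\cap E_k)$, where
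\[
E_k:=\{|\x R_{-k,j}|\geq1\text{ for }-k\leq j\leq0,\quad
\ln|\x R_{-k,0}|\in[b,b+1]\}.
\]
If $k'\geq k+l$, then $\x R_{-k',-k}\geq e^2\one\geq e^2\x$ on
$E_{k'}\cap G_{-k-l}$. There $|\x R_{-k',0}|\geq e^2|\x R_{-k,0}|$, so $E_k$
fails. Thus at most $l$ of the events $A\cap E_k\cap G_{-k-l}$ occur together.
For $k\geq n$ the event $G_{-k-l}$ is independent of $A\cap E_k$, and
(\ref{ren2}) follows with $C=l/p_0$.

For (\ref{ren3}), split the path at its first minimum and apply (\ref{ren2}),
with $n=0$ and $A$ the sure event, to the second part. This bounds the sum by
$CV(a)$, and $V(a)\leq C(1+a)$ by (\ref{ren1}). \hfill$\Box$

\medskip
For $s\in[1/2,1)$ let $T=T_s$ be independent of everything else, with
$\PP(T\geq n)=s^n$, $n\geq0$. Put
\begin{gather*}
\hat u(s):=\sum_{n\geq0}u_ns^n,\qquad U(s):=\PP(L_T\geq0)=(1-s)\hat u(s),\qquad
\varepsilon_s:=\frac{1-s}{U(s)},\\
h_s(\x,a):=\frac{\PP_{\x}(L_T\geq-a)}{U(s)},\qquad g_s(\x):=h_s(\x,0).
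\end{gather*}
By stationarity, $u_k=\PP(S_j\geq S_{-k}\text{ for }-k\leq j\leq0)$. Repeated
use of Lemma \ref{L_blocks}(c) shows that a.s. infinitely many of these events
occur. Hence $\sum u_k=\infty$, that is,
\[
\varepsilon_s\to0\qquad\text{as }s\uparrow1 .
\]
Splitting at the first minimum and using the lack of memory of $T$, we get
\begin{equation}\label{split}
h_s(\x,a)=\sum_{k\geq0}s^k\,\EE_{\x}[g_s(\X_k);\,J_k,\,S_k\geq-a].
\end{equation}

\begin{lemma}\label{L_bounds}
For all $\x\in\mathbb{X}$, $a\geq0$ and $s\in[1/2,1)$,
\begin{gather}
g_s(\x)\leq C,\qquad h_s(\x,a)\leq CV_{\x}(a),\label{upper}\\
V_{\x}(a)\leq C\Bigl(1+\liminf_{s'\uparrow1}h_{s'}(\x,a)\Bigr),\qquad
U(s)\sum_{k\geq0}s^k\PP(J_k)\leq C.\label{lower}
\end{gather}
For every stopping time $\tau$ the measure
\[
Q_{\tau,a}(A):=\EE[V_{\X_\tau}(a+S_\tau);\,A,\,\tau<\infty,\,L_\tau\geq-a],
\qquad A\in\F_\tau,
\]
is finite, and for every $\F_\tau$-measurable $Y\geq0$
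\begin{equation}\label{dom}
\EE[Y;\,\tau\leq T,\,L_T\geq-a]\leq C\,U(s)\int Y\,dQ_{\tau,a}.
\end{equation}
\end{lemma}

\textbf{Proof}. On $G_0$ we have $S_l\geq D_l+2$. Choose $k\leq l$ such that
$G_0\cap\{S_k=L_l\}$ has positive probability, and put $m=l-k$. As $L_l\leq0$,
stationarity gives $\delta:=\PP(L_m\geq0,\,S_m\geq D_m)>0$. On the latter event
$S_j\geq\ln|R_{m,j}|\geq\ln|\x R_{m,j}|$ for $j\geq m$, by (\ref{basic}).
Therefore $u_n\geq u_{m+n}\geq\delta\,\PP_{\x}(L_n\geq0)$. Together with
(\ref{split}) this proves (\ref{upper}).

For $0\leq a\leq\infty$ consider the events
\[
B_k:=J_k\cap\{S_k\geq-a\}\cap G_k\cap
\{T\geq k+l,\ |R_{k+l,j}|\geq1\text{ for }k+l\leq j\leq T\}.
\]
By (\ref{good}), on $B_k$ we have $L_T\geq-a-c_0$ and $S_j>S_k$ for
$k+l\leq j\leq T$. So $B_k$ and $B_{k'}$ are disjoint if $k'\geq k+l$. By
independence and (\ref{compare}),
\[
l\,\PP_{\x}(L_T\geq-a-c_0)\geq\sum_{k}\PP_{\x}(B_k)
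\geq p_0s^l\,U(s)\sum_{k}s^k\PP_{\x}(J_k,\,S_k\geq-a).
\]
The case $a=\infty$ gives the second bound in (\ref{lower}). For finite $a$ we
get $V_{\x}(a)\leq C\liminf_{s\uparrow1}h_s(\x,a+c_0)$. This gives the first
bound, because $V_{\x}(c_0)\leq C$ and $V_{\x}(a+c_0)\leq V_{\x}(a)+C$ by
(\ref{ren1}).

The left-hand side of (\ref{dom}) equals
\[
U(s)\,\EE[Ys^\tau h_s(\X_\tau,a+S_\tau);\,\tau<\infty,\,L_\tau\geq-a],
\]
so (\ref{dom}) follows from (\ref{upper}). For $Y=1$ the last expectation is at
most $\PP(L_T\geq-a)/U(s)\leq CV(a)$. Fatou's lemma and (\ref{lower}) now show
that $Q_{\tau,a}$ is finite. \hfill$\Box$

\medskip
The next lemma takes the place of the construction of a harmonic function. For
$k\geq1$ let $J'_k:=\{S_k\geq0\}\cap\{S_j>S_k\text{ for }0<j<k\}$, and put
\[
\K w(\x):=\sum_{k\geq1}\EE_{\x}[w(\X_k);\,J'_k].
\]
A shift of time by $-k$ turns $J'_k$ into $\{\chi=k\}$. Hence
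$\sum_k\PP(J'_k)=1$ and, for $w\in L^1(\nu)$ and bounded measurable $\phi$,
\begin{equation}\label{dual}
\int\phi\,\K w\,d\nu=\EE[\phi(\X_{-\chi})\,w(\X_0)].
\end{equation}
Thus $\K$ is a positive contraction of $L^1(\nu)$ that preserves integrals.

\begin{lemma}\label{L_unique}
If $w\in L^1(\nu)$, $\K w=w$ and $\int w\,d\nu=0$, then $w=0$ $\nu$-a.e.
\end{lemma}

\textbf{Proof}. We have $\K|w|\geq|w|$, and the two sides have the same
integral. So $\K$ fixes $|w|$, and hence the positive and negative parts
$w^\pm$ of $w$. Let $A^\pm:=\{w^\pm>0\}$ and
$\Theta(t):=\max\{j<t:S_j\leq S_t\}$. Apply (\ref{dual}) to $w^\pm$, with $\phi$
the indicator of the complement of $A^\pm$. By stationarity we find that a.s.,
for all $t\in\mathbb{Z}$,
\[
\X_t\in A^\pm\quad\Longrightarrow\quad\X_{\Theta(t)}\in A^\pm .
\]
The orbit $t,\Theta(t),\Theta^2(t),\dots$ consists of all $j\leq t$ such that
$S_j=\min_{j\leq i\leq t}S_i$, and it is infinite by Lemma \ref{L_blocks}(c).
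Any two orbits meet: if $t'<t$, every point $j\leq t'$ of the orbit of $t$ lies
in the orbit of $t'$. Were $w\neq0$, both $A^+$ and $A^-$ would have positive
measure, and by ergodicity $(\X_t)$ would visit both. A common point $j$ of the
two corresponding orbits would satisfy $\X_j\in A^+\cap A^-$, which is
impossible. \hfill$\Box$

\medskip
Let $(T^+,S^+)$ have the law of $(T,S_T)$ given $L_T\geq0$, and be independent
of everything else. Let $\Psi_s$ be the family of centered functions
\[
\psi(n,y)=I\{n\geq c,\,y\geq b\}-\PP(T^+\geq c,\,S^+\geq b),\qquad
b\in\mathbb{R},\quad c=0,1,\dots
\]
For $\psi\in\Psi_s\cup\{1\}$ put
\[
w_{s,\psi}(\x):=\frac{\EE_{\x}[\psi(T,S_T);\,L_T\geq0]}{U(s)} .
\]
Then $|w_{s,\psi}|\leq g_s\leq C$. The integral of $w_{s,\psi}$ with respect to
$\nu$ is $0$ for $\psi\in\Psi_s$ and $1$ for $\psi=1$. Since
$\PP(T=n)\leq1-s$, estimates (\ref{ren2}) and (\ref{upper}) give, for $k\geq0$
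and $y\in\mathbb{R}$,
\begin{equation}\label{shift}
\frac{\EE_{\x}[|\psi(k+T,y+S_T)-\psi(T,S_T)|;\,L_T\geq0]}{U(s)}
\leq C\min\{1,\varepsilon_s(1+k+|y|)\}.
\end{equation}

\begin{lemma}\label{L_weak}
Let $m\geq0$, $a\geq0$, and let $Y$ be bounded and $\F_m$-measurable. Then
$\EE[Y;\,L_T\geq-a]/U(s)$ has a finite limit as $s\uparrow1$. For any choice of
$\psi_s\in\Psi_s$,
\[
\EE[Y\psi_s(T,S_T);\,L_T\geq-a]=o(U(s)).
\]
\end{lemma}

\textbf{Proof}. Let either $\psi_s=1$ for all $s$ or $\psi_s\in\Psi_s$ for all
$s$, and write $w_s=w_{s,\psi_s}$. Split $\{L_T\geq0,\,T\geq1\}$ according to
the first $k$ at which $\min(S_1,\dots,S_T)$ is attained. The $k$th piece is
$J'_k\cap\{T\geq k,\ S_j\geq S_k\text{ for }k\leq j\leq T\}$. By (\ref{shift}),
\[
\|w_s-\K w_s\|_{L^1(\nu)}\leq\varepsilon_s+
C\sum_{k\geq1}\EE\bigl[1-s^k+\min\{1,\varepsilon_s(1+k+S_k)\};\,J'_k\bigr],
\]
which tends to $0$ by dominated convergence. Bounded sequences in
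$L^\infty(\nu)$ have weak$^*$ convergent subsequences, and $\K$ is weakly
continuous on $L^1(\nu)$. Thus all weak$^*$ limit points of $w_s$ are fixed by
$\K$, and they have the same integral. By Lemma \ref{L_unique}, $w_s$ converges
weak$^*$, and in the centered case its limit is $0$.

Now consider $\EE[Y\psi_s(T,S_T);\,L_T\geq-a]/U(s)$. The event $\{T<m\}$
contributes $O(\varepsilon_s)$. On $\{T\geq m\}$ split at the first minimum of
$S_m,\dots,S_T$. The events
$E_k:=\{L_k\geq-a\}\cap\{S_j>S_k\text{ for }m\leq j<k\}$ satisfy
$\sum_{k\geq m}\PP(E_k)<\infty$, this sum being the total mass of $Q_{m,a}$. By
(\ref{shift}) and dominated convergence the ratio under study equals
\[
\sum_{k\geq m}\EE[Yw_s(\X_k);\,E_k]+o(1).
\]
As $\X_k$ has law $\nu$, each term is the $\nu$-integral of $w_s$ against a
fixed bounded function. It therefore converges, to $0$ in the centered case.
The terms are dominated by $C\sup|Y|\,\PP(E_k)$, and the lemma follows.
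\hfill$\Box$

\medskip
Weak convergence does not suffice for a factorization, because we have no
control, uniform in $s$, on the density with respect to $\nu$ of the direction
at the time of the minimum. We need a statement that is uniform in $\x$.

\begin{lemma}\label{L_uniform}
As $s\uparrow1$,
$\Delta_s:=\sup\{|w_{s,\psi}(\x)|:\x\in\mathbb{X},\,\psi\in\Psi_s\}\to0$.
\end{lemma}

\textbf{Proof}. Take $s_n\uparrow1$, $\x_n\in\mathbb{X}$ and
$\psi_n\in\Psi_{s_n}$, and let $b_n$ be the parameter $b$ of $\psi_n$. It
suffices to show that $w_{s_n,\psi_n}(\x_n)\to0$ along a subsequence. Below
$s=s_n$.

Every sequence of linear forms on a finite-dimensional space has a subsequence
along which the signs converge at every point. Indeed, unless infinitely many
of the forms vanish, we may normalize them and pass to a subsequence with a
nonzero limit. The signs then converge outside the kernel of the limit, and on
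the kernel we use induction on the dimension. Applying this in dimension $p+1$,
we may assume that $I\{(\x_n,\y)\geq1\}$ converges for every
$\y\in\mathbb{R}^p$. Put
\[
S_j^{(n)}:=\ln|\x_nR_j|=\ln(\x_n,R_j\one),\qquad
L_m^{(n)}:=\min_{0\leq j\leq m}S_j^{(n)} .
\]
Then $I\{L_m^{(n)}\geq0\}$ converges pointwise for every fixed $m$.

We compare $S^{(n)}$ with the stationary walk $S$ built from the same matrices.
Fix $d$ with $\PP(D_0\leq d)>0$. On $\{D_0\leq d\}$ we have
$S_j^{(n)}\leq S_j+d$ for all $j\geq0$. Let $\tau$ be the smallest positive
multiple of $l$ for which $G_{\tau-l}$ occurs. It is a stopping time with
finite mean. If $L_\tau^{(n)}\geq0$, then (\ref{good}) for $S^{(n)}$ and
(\ref{basic}) give
\[
S_j^{(n)}\geq\ln|R_{\tau,j}|\geq S_j-S_\tau,\qquad j\geq\tau .
\]
For integers $m\geq K\geq1$ let $A:=\{\tau\leq K,\,S_\tau\leq K\}$ and
\begin{gather*}
Y_n:=I\{A,\,D_0\leq d,\,L_m^{(n)}\geq0\},\qquad
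F'_n:=Y_n\,I\{L_T\geq-d\}\,\psi_n(T,S_T),\\
F_n:=I\{D_0\leq d,\,L_T^{(n)}\geq0\}\,\psi_n(T,S_T^{(n)}).
\end{gather*}
Both $F_n$ and $F'_n$ are bounded by $1$ in absolute value and vanish outside
$\{L_T\geq-d\}$. By the two comparisons above they coincide unless one of the
following four events occurs:
\[
A^c,\quad\{T<m\},\quad\{S_j<K\text{ for some }m\leq j\leq T\},\quad
\{|S_T-b_n|\leq K+d\}.
\]
We estimate the first event by (\ref{dom}) and
$\PP(T<\tau)\leq(1-s)\EE[\tau]$, the third by (\ref{dom}) at time $j$, and the
fourth by (\ref{ren3}). Since $\varepsilon_s\to0$, this gives
\begin{equation}\label{error}
\limsup_{n\to\infty}\frac{\EE|F_n-F'_n|}{U(s)}\leq C\,Q_{\tau,d}(A^c)+
C\,V(K+d)\sum_{j\geq m}\PP(L_j\geq-d,\,S_j<K).
\end{equation}
The variables $Y_n$ converge pointwise to an $\F_m$-measurable $Y$, and by
(\ref{dom})
\[
\frac{\EE[|Y_n-Y|;\,L_T\geq-d]}{U(s)}\leq
m\varepsilon_s+C\int|Y_n-Y|\,dQ_{m,d}\to0 .
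\]
Hence $\EE[F'_n]=o(U(s))$ by Lemma \ref{L_weak}. On the other hand, $D_0$ is
independent of $S^{(n)}$, so that
$\EE[F_n]=\PP(D_0\leq d)\,U(s)\,w_{s,\psi_n}(\x_n)$. Thus
$\PP(D_0\leq d)\limsup_n|w_{s_n,\psi_n}(\x_n)|$ is bounded by the right-hand
side of (\ref{error}). The series there converges by (\ref{ren3}), and
$Q_{\tau,d}$ is finite. Letting $m\to\infty$ and then $K\to\infty$ completes
the proof. \hfill$\Box$

\medskip
We can now state the asymptotic Wiener--Hopf factorization. Let $\gamma$ be the
first $k\geq0$ with $S_k=L_T$.

\begin{corollary}\label{C_WH}
As $s\uparrow1$, uniformly in $c=0,1,\dots$ and in Borel functions
$b:\mathbb{R}\to\mathbb{R}$,
\begin{equation}\label{WH}
\PP(T-\gamma\geq c,\ S_T-L_T\geq b(L_T))=
\PP(T^+\geq c,\ S^+\geq b(L_T))+o(1).
\end{equation}
Moreover, uniformly in $y\in\mathbb{R}$ and $a\geq0$,
\begin{gather}
\PP(S^+\in[y,y+1])\leq C\varepsilon_s,\qquad
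\PP(L_T\in[y,y+1])\leq C\,U(s),\label{conc}\\
\PP(|S_T|\leq a)\leq C(1+a)\min\{\varepsilon_s,U(s)\}+o(1).\label{conc2}
\end{gather}
\end{corollary}

\textbf{Proof}. Let $\psi^y\in\Psi_s$ have parameters $b(y)$ and $c$. Splitting
according to the value of $\gamma$, we see that the difference of the two
probabilities in (\ref{WH}) is
\[
U(s)\sum_{k\geq0}s^k\,\EE[w_{s,\psi^{S_k}}(\X_k);\,J_k].
\]
By (\ref{lower}) its absolute value is at most $C\Delta_s$. The first bound in
(\ref{conc}) follows from (\ref{ren2}). The second follows from the same
splitting, (\ref{upper}) and (\ref{ren1}). Taking $c=0$ and $b(t)=y-t$ in
(\ref{WH}) yields
\begin{equation}\label{WH2}
\sup_y|\PP(S_T\geq y)-\PP(S^++L_T\geq y)|\to0 .
\end{equation}
Since $S^+$ and $L_T$ are independent, (\ref{conc2}) follows. \hfill$\Box$

\medskip
The next statement replaces Spitzer's identity.

\begin{lemma}\label{L_Spitzer}
As $s\uparrow1$,
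\[
(1-s)\frac{s\,\hat u'(s)}{\hat u(s)}=\PP(\ln|R_T|>0)+o(1).
\]
\end{lemma}

\textbf{Proof}. The left-hand side is $(1-s)\EE[T^+]$. The tails
$\PP(T^+\geq c)$ and $\PP(T-\gamma\geq c)$ are at most $s^c$, the former because
$u_n$ is nonincreasing. By (\ref{WH}) with $b=0$ their difference tends to $0$
uniformly in $c$. Summation over $c$ gives
\[
(1-s)\EE[T^+]=(1-s)\EE[T-\gamma+1]+o(1).
\]
Let $T'$ be an independent copy of $T$ and $S^*:=-\min_{-T'\leq j\leq0}S_j$.
Counting the integers $k\in[\gamma,T]$ and using stationarity, we get
\begin{align*}
(1-s)\EE[T-\gamma+1]&=\sum_{k,n\geq0}(1-s)^2s^{k+n}\,
\PP\Bigl(L_k\leq\min_{k\leq j\leq k+n}S_j\Bigr)\\
&=\PP(S^*+L_T\geq0).
\end{align*}
The variable $S^*$ has the law of $S_T-L_T$. By (\ref{WH}), therefore,
\[
\sup_y|\PP(S^*\geq y)-\PP(S^+\geq y)|\to0 .
\]
With (\ref{conc}) this shows that each of $S^*$ and $S^+$ falls into an
interval of fixed length with probability tending to $0$, uniformly in the
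position of the interval. The variable
$\bar L:=\min_{0\leq j\leq T}\ln|R_j|$ is independent of both of them, and
$0\leq\bar L-L_T\leq D_0$, where $D_0$ does not depend on $s$. Consequently the
four probabilities
\[
\PP(S^*+L_T\geq0),\quad\PP(S^*+\bar L\geq0),\quad
\PP(S^++\bar L\geq0),\quad\PP(S^++L_T\geq0)
\]
differ by $o(1)$. By (\ref{WH2}) the last one is $\PP(S_T\geq0)+o(1)$. By
(\ref{compare}) and (\ref{conc2}) this is $\PP(\ln|R_T|>0)+o(1)$. \hfill$\Box$

\medskip
We return to the branching process.

\begin{lemma}\label{L_ratio}
For every $i$ the following limit exists and is finite:
\[
\theta_i:=\lim_{s\uparrow1}\frac{1}{\hat u(s)}\sum_{n\geq0}P_i(n)s^n .
\]
\end{lemma}

\textbf{Proof}. Let $\Z(0)=\mathbf{e}_i$ and let $\tau$ be the extinction time.
The ratio in question is $\PP(\tau>T)/U(s)$. Fix $d$ with $\PP(D_0\leq d)>0$.
Since $D_0$ is independent of $(\tau,T)$, it is enough to consider
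$\PP(D_0\leq d,\,\tau>T)/U(s)$. Given the environment and $T$, the probability
of $\{\tau>T\}$ is at most $\min_{0\leq j\leq T}|R_j|\leq e^{D_0+L_T}$. Hence,
by (\ref{conc}),
\[
\PP(D_0\leq d,\,\tau>T,\,L_T<-a)\leq Ce^{d-a}U(s).
\]
The events $\{\tau>T\}$ and $\{\tau>m\}$ differ only on
$\{m<\tau\leq T\}\cup\{T<m\}$. So (\ref{dom}) gives
\begin{multline*}
\frac{|\PP(D_0\leq d,\,\tau>T)-\PP(D_0\leq d,\,\tau>m,\,L_T\geq-a)|}{U(s)}\\
\leq Ce^{d-a}+C\,Q_{\tau,a}(m<\tau<\infty)+m\varepsilon_s .
\end{multline*}
By Lemma \ref{L_weak} the second probability, divided by $U(s)$, has a finite
limit. It remains to let $s\uparrow1$, then $m\to\infty$, and then
$a\to\infty$. \hfill$\Box$

\begin{lemma}\label{L_positive}
Assume C3 and C4$(q)$. Suppose that for some $\rho'\in(0,1)$ and all $a\geq0$
\begin{equation}\label{suff}
\begin{gathered}
H(a)\leq C(1+a)^{q\rho'},\qquad V(a)\leq C(1+a)^{q(1-\rho')},\\
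\EE\bigl[V(\ln^+|M|)^{1/(1-\rho')}\bigr]<\infty .
\end{gathered}
\end{equation}
Then $\theta_i>0$ for all $i$.
\end{lemma}

\textbf{Proof}. Let $\Phi(t):=\min(1,e^t)$. Define a random measure on
$[0,\infty)$, of total mass at most $p^2$, by
\[
\mu(B):=\sum_{i,j}\mathbb{E}_{\f}\left[\frac{\xi_{ij}}{m_{ij}};\
|\bxi_i|>z_0,\ \ln^+\frac{|\bxi_i|}{v(M)}\in B\right],
\]
and let $\mu_k$ correspond to $\f_k$. Condition C4$(q)$ says that
$\EE\int z^q\mu(dz)<\infty$.

Fix $\lambda\in(0,1]$, $n\geq0$ and an environment with $L_n\geq0$. Define
vectors in $[0,1]^p$ by
\[
\bt_n:=\lambda e^{-S_n}\one,\qquad
\bt_k:=\one-\f_k(\one-\bt_{k+1}),\quad0\leq k<n,
\]
and put $y_k:=(\X_0R_k,\bt_k)$. Since $\bt_k\leq M_k\bt_{k+1}$, we have
$y_k\leq y_n=\lambda$. The smallest entry of $\X_0R_{k+1}$ is
$e^{S_{k+1}-D_{k+1}}\geq e^{S_k-D_k}v(M_k)$. Therefore
\begin{equation}\label{tsmall}
\|\bt_{k+1}\|_\infty\leq\lambda e^{D_{k+1}-S_{k+1}}
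\leq\lambda e^{D_k-S_k}/v(M_k).
\end{equation}
In a series of independent trials, at least one success is no less likely than
exactly one. Hence, for $\bt\in[0,1]^p$ and any vector $\mathbf{z}$ of
nonnegative integers,
\[
1-\prod_j(1-t_j)^{z_j}\geq(\mathbf{z},\bt)(1-\|\bt\|_\infty)^{|\mathbf{z}|}
\geq(\mathbf{z},\bt)\bigl(1-\min\{1,|\mathbf{z}|\,\|\bt\|_\infty\}\bigr).
\]
Apply this to $\bt_{k+1}$ and the offspring vectors of generation $k$, and take
the expectation given the environment. We use the first bound in (\ref{tsmall})
for families of size at most $z_0$ and the second for larger ones. The result
is $\bt_k\geq(1-\delta_k(\lambda))M_k\bt_{k+1}$, where
\[
\delta_k(\lambda):=z_0\Phi(\ln\lambda+D_{k+1}-S_{k+1})+
\int\Phi(\ln\lambda+D_k+z-S_k)\,\mu_k(dz).
\]
Thus $y_k\geq y_{k+1}-\lambda\delta_k(\lambda)$, and so
$y_0\geq\lambda(1-\sum_{k<n}\delta_k(\lambda))$. By monotonicity, the $i$th
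entry of $\bt_0$ is at most the probability, given the environment, that a
type $i$ ancestor has descendants in generation $n$. Take $n=T$ and apply
(\ref{dom}) at time $k+1$. This yields
\begin{equation}\label{thetalow}
\sum_i\theta_i\geq\lambda(1-C\Sigma(\lambda)),\qquad
\Sigma(\lambda):=\sum_{k\geq0}
\EE[\delta_k(\lambda)V(S_{k+1});\,L_{k+1}\geq0].
\end{equation}

We show that $\Sigma(1)<\infty$. Put $Y_k:=V(\ln^+|M_k|)$. On
$\{L_{k+1}\geq0\}$ we have $V(S_{k+1})\leq V(S_k)+Y_k$. The pair $(\mu_k,Y_k)$
is independent of $\F_k$, and $\EE[Y_k]<\infty$. Since
$\Phi(w+z-t)\leq\Phi(2w-t)+\Phi(2z-t)$, we get
$\Sigma(1)\leq C\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&:=\sum_{k\geq0}\EE[\Phi(2D_k-S_k)(1+S_k);\,L_k\geq0],\\
\Sigma_2&:=\sum_{k\geq0}\EE\Bigl[(V(S_k)+Y_k)\int\Phi(2z-S_k)\,\mu_k(dz);\,
L_k\geq0\Bigr].
\end{align*}

To estimate $\Sigma_1$, partition the probability space into the events
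$A=\{N=n,\,\lceil W\rceil=w\}$, and use the shifted partition in the $k$th
term. By (\ref{W}), $D_k\leq w$ on $A_k$. For a given $A$ the terms with $k<n$
contribute at most $n(1+2w)\PP(A)$. By (\ref{ren2}) the others contribute at
most
\[
C\,\PP(A)\sum_{b=0}^\infty\Phi(2w-b)(2+b)\leq C(1+w)^2\PP(A).
\]
Hence $\Sigma_1<\infty$ by (\ref{Wmom}).

To estimate $\Sigma_2$, put $a_z:=1+2z$ and note that
$\Phi(2z-S_k)\leq e^{2-j}$ when $(j-1)a_z\leq S_k<ja_z$. By independence and
(\ref{suff}),
\begin{align*}
\Sigma_2&\leq\sum_{j\geq1}e^{2-j}\,
\EE\int H(ja_z)\bigl(V(ja_z)+Y_0\bigr)\mu_0(dz)\\
&\leq C\,\EE\int\bigl(a_z^q+a_z^{q\rho'}Y_0\bigr)\mu_0(dz).
\end{align*}
This is finite, because $a_z^{q\rho'}Y_0\leq a_z^q+Y_0^{1/(1-\rho')}$.

By dominated convergence $\Sigma(\lambda)\to0$ as $\lambda\downarrow0$, so
(\ref{thetalow}) gives $\theta_j>0$ for some $j$. By C1, a type $i$ ancestor has
a type $j$ descendant in generation $r$ with some probability $c>0$. Then
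$P_i(n)\geq P_i(n+r)\geq cP_j(n)$, and $\theta_i\geq c\theta_j>0$.
\hfill$\Box$

\medskip
To pass from $T$ to a fixed time we use Karamata's Tauberian theorem
\cite[Section XIII.5, Theorem 5]{Fel}. For a nonincreasing sequence
$q_n\geq0$, a number $\rho>0$ and a slowly varying $\Lambda$, it states that
\begin{equation}\label{Tauber}
\sum_{n\geq0}q_ns^n\sim\frac{\Lambda(1/(1-s))}{(1-s)^{\rho}}\ \ (s\uparrow1)
\quad\Longrightarrow\quad
q_n\sim\frac{n^{\rho-1}\Lambda(n)}{\Gamma(\rho)} .
\end{equation}

\textbf{Proof of Theorem \ref{T1}}. \emph{Step 1: the invariance principle.}
By (\ref{W}) and (\ref{Wmom}), $\EE[D_0^2]<\infty$. So (\ref{compare}) and
(\ref{var}) give $\EE[S_1^2]<\infty$, $\EE[S_1]=\pi=0$ and
$0\leq\EE[\ln|R_n|]\leq\EE[D_0]$. Put $\varphi_n(\x):=\EE[\ln|\x R_n|]$. By
(\ref{basic}),
\begin{equation}\label{phi}
-D(\x)\leq\varphi_n(\x)\leq\EE[D_0].
\end{equation}
The function $\varphi_1$ is $1$-Lipschitz for Hilbert's metric, and its
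$\nu$-integral is zero. Hence
\[
|\varphi_{n+1}(\x)-\varphi_n(\x)|=
|\EE[\varphi_1(\x\cdot R_n)-\varphi_1(\X_0\cdot R_n)]|
\leq\EE[\dist(\x\cdot R_n,\X_0\cdot R_n)].
\]
The right-hand side decays geometrically, since each balanced block contracts
the metric. So $\varphi_n$ converges to a function $\varphi$ that satisfies
(\ref{phi}). By dominated convergence,
$\varphi(\x)=\varphi_1(\x)+\EE[\varphi(\x\cdot M)]$. It follows that
\[
\mathcal{M}_n:=S_n+\varphi(\X_n)-\varphi(\X_0)
\]
is a martingale with stationary ergodic increments. By (\ref{basic}) and
(\ref{phi}),
\begin{equation}\label{incr}
\EE[(\mathcal{M}_{k+1}-\mathcal{M}_k)^2\mid\F_k]\leq C(1+D_k)^2 .
\end{equation}
Let $\sigma^2:=\EE[\mathcal{M}_1^2]<\infty$. If $\sigma=0$, then
$S_n-D_n\leq\EE[D_0]$ a.s. for all $n$. This is impossible, since
$S_{jl}-D_{jl}\geq2j$ on $G_0\cap G_l\cap\dots\cap G_{(j-1)l}$. So $\sigma>0$.

A martingale with stationary ergodic increments of variance $\sigma^2$
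converges in law, under diffusive scaling, to $\sigma$ times a standard
Brownian motion \cite[Theorem 23.1]{Bil}. The same is true for $S$, because
$\varphi\in L^2(\nu)$ implies $\max_{0\leq k\leq n}|\varphi(\X_k)|=o(\sqrt n)$
a.s. In particular (\ref{crit}) holds, and all the lemmas are available.

\emph{Step 2: the asymptotics of $U(s)$.} Put $t:=\sqrt{1-s}$. The variable
$t^2T$ converges in law to a standard exponential one. Hence $-tL_T$ and
$t(S_T-L_T)$ both converge in law to the maximum of $\sigma$ times a Brownian
motion up to an independent standard exponential time. This limit law is
exponential with mean $\sigma/\sqrt2$. By (\ref{WH}), $tS^+$ has the same limit.
By Lemma \ref{L_renewal} and (\ref{upper}),
\[
U(s)\,\PP(tS^+\leq1)\leq t^2H(1/t)\leq Ct,\qquad
\PP(tL_T\geq-1)\leq C\,U(s)/t .
\]
Thus $U(s)/t$ stays between two positive constants as $s\uparrow1$.

Let $\tau:=\min\{k\geq1:S_k<0\}$, which is a.s. finite since $U(s)\to0$. By
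(\ref{W}) and independence,
\[
\EE[(1+D_k)^2;\,\tau>k]\leq\sum_{n}\EE[(1+W)^2;\,N=n]\,u_{\max(k-n,0)} .
\]
In view of (\ref{Wmom}) and $\hat u(s)\geq1$, this gives
\[
\sum_{k\geq0}s^k\,\EE[(1+D_k)^2;\,\tau>k]\leq C\hat u(s).
\]
Combining this with (\ref{phi}) and (\ref{incr}), we obtain
\begin{equation}\label{second}
\EE[\varphi(\X_T)^2;\,\tau>T]\leq C\,U(s),\qquad
\EE[\mathcal{M}_{T\wedge\tau}^2]\leq C\hat u(s).
\end{equation}
So $\EE[S_T^2;\,\tau>T]\leq C\hat u(s)$, that is, $\EE[(tS^+)^2]\leq C$. By
uniform integrability, $\EE[tS^+]\to\sigma/\sqrt2$.

Optional stopping gives $\EE[\mathcal{M}_{T\wedge\tau}]=0$, which can be
written as
\[
\frac{U(s)}{t}\,\EE[tS^+]+\EE[\varphi(\X_T);\,\tau>T]=
\EE[\varphi(\X_0)]+\EE\bigl[s^\tau(-S_\tau-\varphi(\X_\tau))\bigr].
\]
Since $-S_\tau-\varphi(\X_\tau)\geq-\EE[D_0]$, the right-hand side has a limit
in $(-\infty,+\infty]$ by monotone convergence. The second term on the left
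tends to $0$ by (\ref{second}). Hence $U(s)/t$ has a limit $c$, and
$0<c<\infty$ by the bounds above. In other words,
$\hat u(s)\sim c(1-s)^{-1/2}$.

\emph{Step 3: conclusion.} By Lemma \ref{L_renewal} and (\ref{var}), condition
(\ref{suff}) holds with $q=2$ and $\rho'=1/2$. Lemmas \ref{L_ratio} and
\ref{L_positive} give $\sum_nP_i(n)s^n\sim c\,\theta_i(1-s)^{-1/2}$ with
$0<\theta_i<\infty$. As $P_i(n)$ is nonincreasing, (\ref{Tauber}) proves the
theorem with $\beta_i=c\,\theta_i/\Gamma(1/2)$. \hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{T2}}. \emph{Step 1: regular variation.} Condition
(\ref{Spitzer}) implies (\ref{crit}). Since Ces\`aro convergence implies Abel
convergence, it also implies $\PP(\ln|R_T|>0)\to\rho$. By Lemma
\ref{L_Spitzer} the derivative of $\ln\hat u(1-1/t)$ with respect to $\ln t$
tends to $\rho$ as $t\to\infty$. Therefore
\[
\Lambda(t):=t^{-\rho}\,\hat u(1-1/t)
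\]
varies slowly, and $u_n\sim n^{\rho-1}\Lambda(n)/\Gamma(\rho)$ by
(\ref{Tauber}). In particular,
\[
\varepsilon_s=(1-s)^{\rho+o(1)},\qquad U(s)=(1-s)^{1-\rho+o(1)} .
\]
Once (\ref{suff}) is verified, Lemmas \ref{L_ratio} and \ref{L_positive} and
(\ref{Tauber}) give the theorem with $\beta_i=\theta_i/\Gamma(\rho)$.

In case (a) choose $\alpha$ with $1/\max(\rho,1-\rho)<\alpha<q$. In case (b)
take the given $\alpha$. Put $a_s:=(1-s)^{-1/\alpha}$. Then
$|S_T|/a_s\to\infty$ in probability. In case (a) this follows from
(\ref{conc2}). In case (b) it follows from (\ref{compare}) and the convergence
of $(1-s)T$ in law to a positive variable. Using (\ref{compare}) again, we
conclude that
\begin{equation}\label{spread}
\PP(S_T\geq a_s)\to\rho,\qquad\PP(\ln|R_T|<-a_s)\to1-\rho .
\end{equation}

\emph{Step 2: the growth of $H$.} Let
\[
\mathcal{G}(a):=\sup_{\x\in\mathbb{X},\ 0\leq y\leq a}\ \sum_{k\geq0}
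\PP_{\x}(y+L_k\geq0,\ y+S_k\leq a).
\]
This is finite by (\ref{ren3}). By the Markov property at the first entrance
into $[0,a]$, the sum is at most $\mathcal{G}(a)$ for $y>a$ as well. Separating
the times $k<T$ from the times $k\geq T$, we get
\[
\mathcal{G}(a)\leq\EE[T]+\PP(\ln|R_T|\geq-a)\,\mathcal{G}(a).
\]
By (\ref{spread}), $\mathcal{G}(a_s)\leq C/(1-s)$ for $s$ close to $1$. The same
separation and (\ref{upper}) give
\[
H(a_s)\leq\sup_{\x}\Bigl(\sum_{k\geq0}s^k\PP_{\x}(L_k\geq0)+
\PP_{\x}(L_T\geq0)\,\mathcal{G}(a_s)\Bigr)\leq C\hat u(s).
\]
Thus $H(a)\leq a^{\alpha\rho+o(1)}$ as $a\to\infty$.

\emph{Step 3: the growth of $V$.} We claim that for any stopping time $\tau$
and any $a\geq0$
\begin{equation}\label{Vbound}
V(a)\,\PP(E)\leq C,\qquad\text{where }
E:=\{\tau<\infty,\ L_\tau\geq-c_0,\ S_\tau\geq a\}.
\end{equation}
Indeed, suppose that $E$ and $G_\tau$ occur and that
$\ln|\x R_{\tau+l,\tau+l+j}|\geq-a$ for $0\leq j\leq n$. Then $L_n\geq-c_0$ by
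(\ref{good}). Hence
\[
p_0\,\PP(E)\,\PP_{\x}(L_n\geq-a)\leq\PP(L_n\geq-c_0).
\]
By (\ref{upper}) this gives $\PP(E)\,h_s(\x,a)\leq C$ for all $s$ and $\x$, and
(\ref{lower}) yields (\ref{Vbound}).

Take $a=a_s$ and let $\tau$ be the first $k\geq0$ with $S_k\geq a_s$. By
(\ref{WH}), (\ref{spread}) and the inequality $S_T-L_T\geq S_T$,
\[
\PP(E)\geq U(s)\,\PP(S^+\geq a_s)\geq(\rho+o(1))\,U(s).
\]
Thus $V(a)\leq a^{\alpha(1-\rho)+o(1)}$ as $a\to\infty$.

\emph{Step 4: the moments of $V(\ln^+|M|)$.} Let $a>0$ be such that
$\bar F(a):=\PP(\ln|M|\geq a)>0$, and put $l':=l+1$. The events
$G_{jl'}\cap\{\ln|M_{jl'+l}|\geq a\}$, $j\geq0$, are independent and have
probability $p_a:=p_0\bar F(a)$. Let $\iota$ be the index of the first of them
that occurs, $\tau:=(\iota+1)l'$ and $m:=\lceil1/p_a\rceil$. By (\ref{good}),
the event $E$ in (\ref{Vbound}) contains $\{L_{\iota l'}\geq0\}$. We have
\[
\PP(L_{\iota l'}\geq0)=p_a\sum_{j\geq0}\PP(L_{jl'}\geq0,\ \iota\geq j)
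\geq\PP(L_{ml'}\geq0,\ \iota\geq m),
\]
and clearly also $\PP(L_{\iota l'}\geq0)\geq\PP(L_{ml'}\geq0,\ \iota<m)$.
Therefore $\PP(E)\geq u_{ml'}/2$. By (\ref{Vbound}) and Step 1, for every
$\delta>0$ there is $C_\delta$ such that
\[
V(a)\leq C/u_{ml'}\leq C_\delta\,\bar F(a)^{-(1-\rho)-\delta}.
\]
Since $\PP(\bar F(\ln|M|)\leq t)\leq t$ for $t\geq0$ and $V(0)=1$, the variable
$V(\ln^+|M|)$ has finite moments of all positive orders less than
$1/(1-\rho)$.

Finally, choose $\rho'$ with $\alpha\rho/q<\rho'<\rho$. Then
$q\rho'>\alpha\rho$, $q(1-\rho')>\alpha(1-\rho)$ and
$1/(1-\rho')<1/(1-\rho)$. Steps 2--4 now give (\ref{suff}). \hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{T3}}. Let $\omega_k$ and $\zeta_k$, $k\geq0$, be
independent integer-valued random variables with $\PP(\omega_k=\pm1)=1/2$ and
$\PP(\zeta_k\geq j)=j^{-2}$ for $j=1,2,\dots$ Given these variables, a particle
of generation $k$ has $3^{\zeta_k}$ children of each type with probability
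$e^{\omega_k}3^{-\zeta_k}/p$, and no children otherwise. All entries of $M_k$
equal $e^{\omega_k}/p$, so $S_n=\omega_0+\dots+\omega_{n-1}$ is a simple random
walk. Conditions C1--C3 and (\ref{var}) clearly hold. So does C4$(q)$ for
$q<2$, because $\EE[\zeta_0^q]<\infty$.

Given the environment, survival to time $n$ has probability at most $e^{L_n}$.
The expected number of particles of generation $k$ that have children is at
most $e^{S_k+1-\zeta_k}$. Hence, for $m\leq n$, the same probability is also at
most
\[
Y_m:=\min\Bigl\{1,\ \min_{0\leq k<m}e^{S_k+1-\zeta_k}\Bigr\}.
\]
For the simple random walk, $\PP(L_n\geq-a)\leq C(1+a)/\sqrt n$. Fix an integer
$a\geq0$. Using the first bound on $\{L_n<-a\}$ and the second on its
complement, we obtain
\begin{equation}\label{example}
\limsup_{n\to\infty}\sqrt n\,P_i(n)\leq
C(1+a)e^{-a}+C\,\EE[Y_m(1+a+S_m);\,L_m\geq-a].
\end{equation}
The variables $(1+a+S_m)I\{L_m\geq-a\}/(1+a)$ form a martingale of mean one.
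They are the densities, on the first $m$ steps, of a probability law
$\hat{\PP}$ of the environment, under which the $\zeta_k$ keep their joint
distribution. By Hoeffding's inequality,
\[
\hat{\PP}\bigl(S_k>3\sqrt{k\ln k}\bigr)\leq(1+k)k^{-9/2},
\]
whereas $\sum_{k\geq2}\hat{\PP}(\zeta_k\geq4\sqrt{k\ln k})=\infty$. The two
Borel--Cantelli lemmas give $Y_m\to0$ $\hat{\PP}$-a.s. The expectation in
(\ref{example}) equals $(1+a)\hat{\EE}[Y_m]$, so it tends to $0$ as
$m\to\infty$. Letting then $a\to\infty$ completes the proof. \hfill$\Box$

\end{document}
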